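# A short proof that twisted Fourier matrices give group-type subfactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burstein proved that the subfactor of a twisted tensor product of two Fourier matrices is a Bisch–Haagerup inclusion $P^H\subset P\rtimes K$, and he computed the group generated by $H$ and $K$ in $\operatorname{Out}P$. We give a short proof, valid also for nonabelian groups, that uses only the defining relations of the Jones tower. The main point is that if a unitary implements one of the relevant automorphisms, then its martingale differences have nondecreasing 2-norms, and so they vanish.

## 1. The theorem

### The tower

Let $d>1$, and let $M_0$ be a unital $*$-subalgebra of $M_1=B(\mathbb C^d)$ whose commutant has dimension $d$. The normalized trace is then a Markov trace. It extends to a faithful trace $\operatorname{tr}$ on the Jones tower $M_{n+1}=\langle M_n,e_n\rangle$, $n\ge1$; see [GHJ, JS]. Let $M$ be the tracial closure of the tower, and let $E_n:M\to M_n$ be the trace-preserving conditional expectation. We use only the relations
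$$
e_n\in M_{n-1}',\qquad e_nxe_n=E_{n-1}(x)e_n\quad(x\in M_n),\qquad E_n(e_n)=1/d. \tag{1}
$$
In particular, $\operatorname{tr}(xe_n)=\operatorname{tr}(x)/d$ and $\|xe_n\|_2^2=\|x\|_2^2/d$ for $x\in M_n$.

For a subalgebra $Q_1\subset M_1$, put $Q_{n+1}=\langle Q_n,e_n\rangle$ and let $Q$ be the weak closure of $\bigcup_n Q_n$. The *Hadamard subfactor* of a unitary complex Hadamard matrix $U$ is the inclusion $N\subset M$ obtained from $M_0=\Delta$ and $N_1=U\Delta U^*$, where $\Delta$ is the diagonal algebra.

### The twisted product

Let $H,K$ be finite groups with $d=|H||K|>1$. Functions on $H\times K$ act as diagonal operators on $\mathbb C^d=\ell^2H\otimes\ell^2K$. Write $\lambda_h$ and $\lambda_k$ for left translation in the first and second variable, and $L(\cdot)$ and $R(\cdot)$ for the left and right group algebras. Given any function $T:H\times K\to\mathbb T$, put
$$
M_0=\ell^\infty(H)\otimes L(K),\qquad N_1=T\big(R(H)\otimes\ell^\infty(K)\big)T^*. \tag{2}
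$$

Suppose that $H$ and $K$ are abelian, with Fourier matrices $\Phi_H$ and $\Phi_K$. Then (2) gives the Hadamard subfactor of the twisted tensor product
$$
U=(1\otimes\Phi_K)\,T\,(\Phi_H^*\otimes1).
$$
Indeed, Fourier matrices diagonalize the group algebras, so conjugation by $1\otimes\Phi_K^*$ takes $(\Delta,U\Delta U^*)$ to the pair (2). For nonabelian groups, (2) is the construction of [Bu, §5.7], with left and right exchanged for $H$.

Following Burstein, we use the algebras
$$
P_0=\ell^\infty(H)\otimes1\ \subset\ P_1=B(\ell^2H)\otimes\ell^\infty(K).
$$
Since $N_1\subset P_1$, we have $N\subset P\subset M$. Both $P_0$ and $P_1$ are normalized by the group
$$
W=\{F\lambda_h\lambda_k:\ F\in\mathbb T^{H\times K},\ h\in H,\ k\in K\}.
$$
The product functions form a normal subgroup $S=\{f\otimes g: f\in\mathbb T^H,\ g\in\mathbb T^K\}$ of $W$.

**Theorem** (Burstein). *The algebra $P$ is the hyperfinite $\mathrm{II}_1$ factor. Conjugation on $P_1$ extends to an action $\sigma$ of $W$ on $P$ with the following properties.*

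**(a)** *The automorphism $\sigma_w$ is inner if and only if $w\in S$. Moreover, $\sigma_{f\otimes g}=\operatorname{Ad}(f\otimes1)$.*

**(b)** *The actions $h\mapsto\sigma_{T\lambda_hT^*}$ of $H$ and $k\mapsto\sigma_{\lambda_k}$ of $K$ are outer, and*
$$
(N\subset P\subset M)\ \cong\ (P^H\subset P\subset P\rtimes K).
$$

**(c)** *The group $G$ generated by these actions in $\operatorname{Out}P$ is the subgroup of $W/S$ generated by the $T\lambda_hT^*$ and the $\lambda_k$. Let $\Lambda\subset\mathbb T^{H\times K}/S$ be generated by the functions*
$$
T_{h,k}(p,q)=\frac{T(p,q)\,T(h^{-1}p,k^{-1}q)}{T(h^{-1}p,q)\,T(p,k^{-1}q)}.
$$
*Then $\Lambda$ is an abelian normal subgroup of $G$, on which $H$ and $K$ act by translation. In $G$ we have $hkh^{-1}k^{-1}=T_{h,k}$, and every element is uniquely $hkz$ with $h\in H$, $k\in K$, $z\in\Lambda$.*

This comprises Theorem 3.5, §3.6 and §5.7 of [Bu], in the numbering of the arXiv version. The principal graphs and the classification of examples in [Bu] are applications of it, using the general theory of [BH] and [Bu, §4]. We do not repeat those applications.

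### Previous work and what is new

Burstein, who credits the construction to Jones, bases his proof on an innerness criterion [Bu, Theorem 2.3]. To prove the criterion, he constructs the canonical shift on the relative commutants of a tower. He bounds its iterates using the path model and Perron–Frobenius theory, embeds the relative commutants in a central sequence algebra, and finishes with a bicommutant argument. He then obtains (b) from a theorem on intermediate commuting squares and a comparison of indices.

I know of no other proof of the whole theorem, although parts of it have other treatments. Nicoară [N] found the intermediate subfactor for all matrices of Diţă type. Bakshi [Ba] used Pimsner–Popa bases to extend automorphisms along a tower. Banica and Bichon [BB] studied the associated quantum permutation groups.

**What is new is the proof.** Lemma 2 below replaces the shift, the Perron–Frobenius estimates, the central sequences and the bicommutant argument by one inequality, $\|b_n\|_2\le\|b_{n+1}\|_2$. It gives factoriality, outerness and the group $G$ together. No index is computed, and no structure theorem on commuting squares is quoted. In particular, we do not use Ocneanu's compactness theorem [JS, Theorem 5.7.1]; for these squares its conclusion $N'\cap M\subset M_0$ is a special case of Lemma 2.

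Lemmas 1 and 3 are routine and of a known kind; see [BaBh] for unitary bases and [L, Bu, Ba] for extensions. We prove them in full, so Section 2 is self-contained. Section 3 contains two complements that the theorem does not need.

## 2. Proof

**Lemma 1.** *For every $n\ge1$:*

1. *$E_{n-1}(P_n)=P_{n-1}$;*
2. *there are unitaries $v_1,\dots,v_d\in N_n$ with $E_{n-1}(v_i^*v_j)=\delta_{ij}$;*
3. *the projections $v_je_nv_j^*$ are mutually orthogonal with sum $1$, and $P_{n+1}=\operatorname{span}P_ne_nP_n$.*

*Proof.* Let $n=1$. For $x\otimes g\in P_1$ we have $E_0(x\otimes g)=\operatorname{tr}(g)\operatorname{diag}(x)\otimes1$, which gives item 1. The formula also shows that $E_0|_{P_1}$ depends only on diagonal entries, and conjugation by $T$ does not change these. Hence $E_0=\operatorname{tr}$ on $N_1$. For item 2, take the orthonormal unitaries
$$
T(\rho_h\otimes\chi^r)T^*\qquad(h\in H,\ 1\le r\le|K|),
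$$
where $\rho$ is the right regular representation and $\chi$ is any bijection from $K$ onto the $|K|$-th roots of unity.

Now assume items 1 and 2 for some $n$. By (1), the $d$ projections $v_je_nv_j^*$ are orthogonal and have trace $1/d$, so their sum is $1$. Thus $\operatorname{span}P_ne_nP_n$ contains $1$. By (1) and item 1, this span is stable under left multiplication by $P_n$ and $e_n$, so it equals $P_{n+1}$. This proves item 3.

Since $E_n(xe_ny)=xy/d$ for $x,y\in P_n$, item 1 follows for $n+1$. Finally, put $\zeta=e^{2\pi i/d}$ and $v=\sum_j\zeta^jv_je_nv_j^*$. This is a unitary in $N_{n+1}$, and $E_n(v^r)=\frac1d\sum_j\zeta^{jr}$ for $r\in\mathbb Z$. So $v,v^2,\dots,v^d$ give item 2 for $n+1$. ∎

Iterating item 1 and using continuity in $\|\cdot\|_2$, we obtain
$$
E_0(P)=P_0. \tag{3}
$$

**Lemma 2.** *If a unitary $u\in M$ commutes with every $e_n$ and $uN_1u^*\subset M_1$, then $u\in M_0$.*

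*Proof.* For $n\ge1$ put $b_n=E_n(u)-E_{n-1}(u)$. Then $u=E_0(u)+\sum_n b_n$ is an orthogonal sum in $L^2(M)$, so $\|b_n\|_2\to0$.

The projection $e_n$ commutes with $E_{n-1}(u)$ by (1). It also commutes with $E_{n+1}(u)$, because it lies in $M_{n+1}$ and commutes with $u$. Hence it commutes with their difference $b_n+b_{n+1}$. Since $e_nb_ne_n=E_{n-1}(b_n)e_n=0$, we get
$$
b_ne_n=(1-e_n)b_ne_n=-(1-e_n)b_{n+1}e_n. \tag{4}
$$

Take $v_j\in N_n$ from Lemma 1. The hypotheses give $uN_nu^*\subset M_n$, so $uv_j=v_j'u$ for some unitary $v_j'\in M_n$. Applying $E_{n+1}-E_n$ gives $b_{n+1}v_j=v_j'b_{n+1}$. By Lemma 1(3) and (4),
$$
\|b_{n+1}\|_2^2=\sum_{j=1}^d\|b_{n+1}v_je_nv_j^*\|_2^2=d\,\|b_{n+1}e_n\|_2^2\ \ge\ d\,\|b_ne_n\|_2^2=\|b_n\|_2^2 .
$$
The sequence $\|b_n\|_2$ is thus nondecreasing and tends to $0$. So every $b_n$ vanishes, and $u=E_0(u)$. ∎

**Lemma 3.** *A trace-preserving automorphism $\theta$ of $P_1$ with $\theta(P_0)=P_0$ extends uniquely to a trace-preserving automorphism of $P$ fixing every $e_n$.*

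*Proof.* Suppose that $\theta$ has been extended to $P_n$, preserving the trace and $P_{n-1}$. Then it commutes with $E_{n-1}|_{P_n}$. So the substitution $xe_ny\mapsto\theta(x)e_n\theta(y)$, for $x,y\in P_n$, respects the rules
$$
(xe_ny)(x'e_ny')=xE_{n-1}(yx')e_ny',\qquad (xe_ny)^*=y^*e_nx^*,\qquad \operatorname{tr}(xe_ny)=\operatorname{tr}(xy)/d .
$$
It therefore preserves the 2-norm of every sum $\sum x_ie_ny_i$. By Lemma 1(3), it gives a well-defined trace-preserving automorphism $\theta'$ of $P_{n+1}$ fixing $e_n$. We have $\theta'(xz)=\theta(x)\theta'(z)$ for $x\in P_n$ and $z\in P_{n+1}$, and taking $z=1$ shows that $\theta'$ extends $\theta$.

Now induct and pass to the tracial closure. The extension is unique because $P_1$ and the $e_n$ generate $P$. ∎

**Proof of the theorem.** Let $\sigma_w$ be the extension of $\operatorname{Ad}w|_{P_1}$ given by Lemma 3. By uniqueness, $\sigma$ is an action.

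*Factoriality.* A central unitary of $P$ lies in $P_0$, by Lemma 2 and (3). It commutes with $P_1$, so it is a scalar. Thus $P$ is a finite hyperfinite factor. It is of type $\mathrm{II}_1$ because the projections $e_1e_3\cdots e_{2r-1}$ have trace $d^{-r}$.

*(a)* Suppose that $\sigma_w=\operatorname{Ad}u$ with $u\in P$ unitary. Then $u$ commutes with every $e_n$, and $uN_1u^*\subset P_1$. By Lemma 2 and (3), $u=f\otimes1\in P_0$. The matrix $u^*w$ commutes with $P_1$, so it has the form $1\otimes g$ with $g\in\mathbb T^K$. Hence $w\in S$. Conversely, $\sigma_{f\otimes g}$ and $\operatorname{Ad}(f\otimes1)$ agree on $P_1$ and fix every $e_n$, so they are equal.

*(b)* For $h\ne1$ and $k\ne1$, the matrices $T\lambda_hT^*$ and $\lambda_k$ are not diagonal. So both actions are outer by (a).

The unitaries $\lambda_k\in M_0$ commute with every $e_n$, so they implement the action of $K$ on $P$. Together with $P_1$ they generate $M_1$, so together with $P$ they generate $M$. By (3), $\operatorname{tr}(x\lambda_k)=\operatorname{tr}(E_0(x)\lambda_k)=0$ for $x\in P$ and $k\neq1$. The natural map $P\rtimes K\to M$ is therefore trace-preserving and onto, hence an isomorphism.

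Left and right translations commute, so $H$ fixes $N_1$ pointwise, and therefore fixes $N$. For the converse, let $x\in P_n$. Multiply $\sum_j v_je_nv_j^*=1$ on the right by $xe_n$ and apply $E_n$. This gives
$$
x=\sum_jv_jE_{n-1}(v_j^*x)\in\operatorname{span}N_nP_{n-1}.
$$
By induction, $\operatorname{span}NP_0$ contains every $P_n$, so it is $\|\cdot\|_2$-dense in $P$. The group $H$ acts on $P_0\cong\ell^\infty(H)$ by translation. So averaging over $H$ sends $yf$ to $\operatorname{tr}(f)y$ for $y\in N$ and $f\in P_0$. By continuity it maps $P$ into $N$, and $P^H=N$.

*(c)* By (a), $\sigma$ embeds $W/S$ in $\operatorname{Out}P$, which gives the first assertion. Conjugation by $T\lambda_hT^*$ or $\lambda_k$ translates functions, and
$$
(T\lambda_hT^*)\,\lambda_k\,(T\lambda_hT^*)^*\,\lambda_k^*=T_{h,k}.
$$
So $\Lambda=[H,K]$. This subgroup is normal in $G$, by the identity $h[h',k]h^{-1}=[hh',k][h,k]^{-1}$ and its analogue for $K$. Since $H$ and $K$ commute modulo $\Lambda$, we have $G=HK\Lambda$. The homomorphism $W/S\to H\times K$, $F\lambda_h\lambda_k\mapsto(h,k)$, sends $hkz$ to $(h,k)$. This gives uniqueness. ∎

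## 3. Two complements

### The 3-cocycle

To distinguish subfactors with the same group $G$, Burstein uses the obstruction class of $G\subset\operatorname{Out}P$ in $H^3(G,\mathbb T)$. He describes it through a characteristic invariant [Bu, §5.1]. Part (a) gives a closed formula, whether or not $G$ is finite.

Each $\gamma\in W/S$ has a unique representative $s(\gamma)=F\lambda_h\lambda_k$ with $F(1,\cdot)=F(\cdot,1)=1$. Write $s(\gamma_i)=F_i\lambda_{h_i}\lambda_{k_i}$.

**Proposition 4.** *The obstruction is represented by*
$$
\omega(\gamma_1,\gamma_2,\gamma_3)=\frac{F_3(h_2^{-1},\,k_2^{-1})}{F_3(h_2^{-1},\,k_2^{-1}k_1^{-1})}.
$$

*Proof.* Write $s(\gamma_1)s(\gamma_2)=(f_{\gamma_1,\gamma_2}\otimes g)\,s(\gamma_1\gamma_2)$ with $g(1)=1$. Comparing the diagonal factors at $(p,1)$ gives
$$
f_{\gamma_1,\gamma_2}(p)=F_2(h_1^{-1}p,k_1^{-1}).
$$
Regard this function as an element of $P_0$. By (a), $\sigma_{s(\gamma_1)}\sigma_{s(\gamma_2)}=\operatorname{Ad}f_{\gamma_1,\gamma_2}\circ\sigma_{s(\gamma_1\gamma_2)}$. The obstruction is by definition the class of the scalar $\omega$ in
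$$
\sigma_{s(\gamma_1)}(f_{\gamma_2,\gamma_3})\,f_{\gamma_1,\gamma_2\gamma_3}=\omega(\gamma_1,\gamma_2,\gamma_3)\,f_{\gamma_1,\gamma_2}\,f_{\gamma_1\gamma_2,\gamma_3}.
$$
At $p=h_1$ the four functions take the values $F_3(h_2^{-1},k_2^{-1})$, $1$, $1$ and $F_3(h_2^{-1},k_2^{-1}k_1^{-1})$, in that order. ∎

For example, let $H=K=\mathbb Z/2$, with generators $h$ and $k$, and let $T=(1,1,1,\delta)$. The normalized function of $t=hk\in G$ is $(1,1,1,\delta^2)$, and $\Lambda\cong\langle\delta^4\rangle$. If $\delta^4$ has order $l$, then $G$ is dihedral of order $4l$, and
$$
\prod_{j=0}^{2l-1}\omega(t,t^j,t)=\delta^{2l}=\pm1.
$$
The integer $l$ and this sign are the two invariants in Burstein's classification at index 4 [Bu, §5.2].

### The innerness criterion for an arbitrary tower

Burstein's criterion [Bu, Theorem 2.3] concerns arbitrary connected Markov inclusions, which need not have unitary bases. Inserting a weight in the proof of Lemma 2 gives it in full.

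**Proposition 5.** *Let $B_0\subset B_1$ be finite-dimensional $C^*$-algebras with a faithful Markov trace. Let $B_{n+1}=\langle B_n,e_n\rangle$ be the Jones tower and $B$ its tracial closure. Let $\alpha$ be an automorphism of $B$ that preserves every $B_n$ and fixes every $e_n$. Then $\alpha$ is inner if and only if $\alpha|_{B_1}=\operatorname{Ad}u|_{B_1}$ for some unitary $u\in B_0$.*

*Proof.* The condition is sufficient because $B_0$ commutes with every $e_n$.

Conversely, let $\alpha=\operatorname{Ad}u$ with $u\in B$ unitary. Now let $E_n$ denote the expectation onto $B_n$, so that $E_n(e_n)=\tau$ is a positive scalar independent of $n$. Define $b_n$ as in Lemma 2. As there, (4) holds, and $b_{n+1}x=\alpha(x)b_{n+1}$ for $x\in B_n$. Hence $b_{n+1}^*b_{n+1}$ commutes with $B_n$.

Let $(\xi)$ and $(\eta)$ be orthonormal bases of $B_n$ and $B_{n-1}$ obtained by normalizing systems of matrix units. The element $c_n=\sum\xi\xi^*=\sum\xi^*\xi$ is positive, invertible and central in $B_n$. For $y\in B_n$,
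$$
\sum_\xi\xi E_{n-1}(\xi^*y)=\sum_{\xi,\eta}\operatorname{tr}(\xi^*y\eta^*)\,\xi\eta=\sum_\eta y\eta^*\eta=yc_{n-1}.
$$
The algebra $B_{n+1}$ acts faithfully on $L^2(B_n)$, with $e_n$ acting as $E_{n-1}$. Since $c_{n-1}$ is central in $B_{n-1}$, it follows that
$$
\sum_\xi\xi\,c_{n-1}^{-1}e_n\,\xi^*=1. \tag{5}
$$

Applying $E_n$ to (5) gives $1\le\tau\|c_{n-1}^{-1}\|\,c_n$. So the weights $r_n=(\tau^nc_n)^{-1/2}$ satisfy $\|r_n\|\le\|r_{n-1}\|$. Therefore $\|b_nr_{n-1}\|_2\to0$.

Next multiply (5) by $b_{n+1}^*b_{n+1}r_n^2$, which commutes with every $\xi$, and take the trace. Together with (4), this gives
$$
\|b_{n+1}r_n\|_2^2=\tau^{-1}\|b_{n+1}e_nr_{n-1}\|_2^2\ \ge\ \tau^{-1}\|b_ne_nr_{n-1}\|_2^2=\|b_nr_{n-1}\|_2^2 .
$$
As before, every $b_n$ vanishes, and $u\in B_0$. ∎
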